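\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\D}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\FZ}{\mathfrak{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
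\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\Adj}{\mathrm{Adj}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\fun}{\mathrm{Fun}}
\newcommand{\psh}{\mathrm{PSh}}
\newcommand{\cat}{\mathrm{Cat}}
\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\alg}{\mathrm{Alg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Lmod}{\mathrm{LMod}}
\newcommand{\Rmod}{\mathrm{RMod}}

\title{Strong monoidality of condensation and local modules\\ in $(\infty,2)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

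\begin{document}
\maketitle

\begin{abstract}
Stockall showed, under a hypothesis on $2$-categorical unstraightening, that the Eilenberg-Moore functors for monads on the unit of a monoidal $(\infty,2)$-category are lax monoidal. We remove the hypothesis. We then show that, in an $E_k$-monoidal $(\infty,2)$-category whose Eilenberg-Moore objects are also Kleisli objects, these objects are dualizable and both functors are fully faithful and strong monoidal. The tensor product is not assumed to preserve any limits or colimits. As an application, we prove Stockall's conjecture on operadic modules, as an equivalence of $E_{k+1}$-monoidal categories.
\end{abstract}

\tableofcontents

\section{Introduction}

Condensing a commutative algebra $A$ of anyons produces a phase whose anyons are the local $A$-modules \cite{Kong}. In the higher-dimensional theory of \cite{KZZZ}, one condenses one direction at a time, and each step turns an $E_{k+1}$-algebra into an $E_k$-algebra one categorical level higher. Stockall \cite{Stockall} proposed to perform this step without finiteness assumptions, by passing from a monad on the unit of a monoidal $(\infty,2)$-category to its Eilenberg-Moore object.

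The main theorem of that work \cite[Theorem 1.1.2]{Stockall} says that this passage is lax monoidal. Its proof assumes an unproved monoidal form of $2$-categorical unstraightening \cite[Hypothesis 4.2.4]{Stockall}. Full faithfulness of the covariant version is obtained there only for presentable module categories, and the relation with local modules is left as a conjecture. Our aim is to settle these three points, and to show that the lax structure is in fact strong.

\subsection{Results}
Let $\D$ be an $\cO$-monoidal $2$-category with unit $\one$, and put $\Omega\D=\D(\one,\one)$. An Eilenberg-Moore object of a monad $T\in\alg(\Omega\D)$, also called its \emph{condensate}, comes with an adjunction
\[
F_T:\one\rightleftarrows \EM(T):U_T .
\]
We write $\EM_L(T)=F_T$ and $\EM_R(T)=U_T$. Let $\D^L_{\one/}$ and $\D^R_{/\one}$ be the full subcategories of the slices spanned by the left adjoints and the right adjoints. Taking the monad of an adjunction defines functors
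\[
\End_L:\D^R_{/\one}\to\alg(\Omega\D)^\op,\qquad \End_R:\D^L_{\one/}\to\alg(\Omega\D).
\]

\begin{theorem}[\ref{thm:right}, \ref{thm:left}, \ref{thm:dual}]\label{main}
Let $\cO$ be an operad, and let $\D$ be an $\cO$-monoidal $2$-category in which every monad on $\one$ has an Eilenberg-Moore object.
\begin{enumerate}
\item The functors $\End_L$ and $\End_R$ are strong $\cO$-monoidal. The functor $\EM_R$ is right adjoint to $\End_L$, lax $\cO$-monoidal, and fully faithful as a map of operads.
\item Suppose that each $F_T$ exhibits $\EM(T)$ as a Kleisli object. This is automatic if $\D$ has local geometric realizations. Then $\EM_L$ is fully faithful and left adjoint to $\End_R$.
\item In the situation of (2), suppose that $\cO=E_k$ with $1\le k\le\infty$. Then every $\EM(T)$ is left and right dualizable, and both $\EM_L$ and $\EM_R$ are strong $E_k$-monoidal.
\item For arbitrary $\cO$, both functors are strong $\cO$-monoidal if $\D$ has local geometric realizations and the operations of $\cO$ preserve them.
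\end{enumerate}
\end{theorem}

Part (3) places no condition on the tensor product. The division into cases is necessary: in (1) the lax structure need not be strong (Example \ref{ex:lax}), and in (4) the condition on the operations cannot be dropped (Example \ref{ex:general}). Corollary \ref{cor:modules} applies the theorem to modules in an enriched category, and removes the presentability assumption from \cite[Corollary 1.1.3]{Stockall}.

Several ingredients and special cases are known. The formal theory of monads is due to Street \cite{Street}, and a monoidal version for strict $2$-categories appears in \cite{Bohm}. Without monoidal structures, the adjunction in (1) is a theorem of Heine \cite{Heine}; see also \cite{Haugseng,Stefanich}. Heine also constructs tensor products of algebras over monoidal monads on $\infty$-categories. In the presence of local geometric realizations, Eilenberg-Moore objects are known to be absolute and to agree with Kleisli objects \cite[Proposition A.30]{Zetto}. For unenriched module categories, full faithfulness and strong monoidality of $\EM_L$ are due to Lurie \cite[Section 4.8.5]{HA}. Dualizability in Morita categories is treated in \cite[Section 4.8.4]{HA} and \cite{GS}. In those settings the tensor product preserves local colimits from the outset. In (3) we construct the duals first, and deduce monoidality from them.

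By Theorem \ref{main}, the condensate of an $E_{k+1}$-algebra is an $E_k$-algebra. Our second result computes its center.

\begin{theorem}[Section \ref{sec:proof}]\label{mainloc}
Let $1\le k<\infty$. Let $\D$ be an $E_k$-monoidal $2$-category with local geometric realizations, in which every monad on $\one$ has an Eilenberg-Moore object. For $A\in\alg_{E_{k+1}}(\Omega\D)$, there is an equivalence of $E_{k+1}$-monoidal categories
\[
\Omega\,\Mod^{E_k}_{\EM(A)}(\D)\simeq\Mod_A^{E_{k+1}}(\Omega\D),
\]
which acts on underlying objects by $\varphi\mapsto U_A\varphi F_A$.
\end{theorem}

Take $\D=\Rmod_\cW(\pr)$, with $\cW$ presentably $E_{k+1}$-monoidal. Then $\Omega\D=\cW$ and $\EM(A)=\Lmod_A(\cW)$. Up to exchanging left and right, the theorem becomes \cite[Conjecture 1]{Stockall}, strengthened to a monoidal equivalence. The remaining case $k=0$ of the conjecture is the Eilenberg-Watts theorem \cite[Theorem 4.8.4.1]{HA}.

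For ordinary categories and $k=1$, the theorem goes back to Schauenburg \cite{Schauenburg}. Over a symmetric monoidal base, centers of module categories are computed in \cite{BFN} and \cite[Section 4]{Francis}. Chen and Fu \cite[Section 12]{ChenFu} treat relative centers of module categories in the DG setting, and \cite[Theorem 5.2.8]{KZZZ} is an analogue for fusion $n$-categories. We claim no priority in those settings. What we add is the $E_{k+1}$-monoidal equivalence for all $k$, over a base which need not be symmetric, linear or presentable.

\subsection{Future work}
Theorem \ref{mainloc} describes a single step of condensation, as an equivalence of monoidal $(\infty,1)$-categories. Iterating it inside an $(\infty,n)$-category calls for an enriched version, which we do not develop here. We also do not prove the unstraightening hypothesis of \cite{Stockall}; our arguments do not need it.

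\subsection{Structure of the paper}
Section \ref{sec:background} states the results that we quote. Section \ref{sec:condensation} applies the Eilenberg-Moore functors to prove Theorem \ref{mainloc}. Section \ref{sec:construction} constructs these functors and proves Theorem \ref{main}. It is independent of Section \ref{sec:condensation}.

\subsection{Conventions}
Categories, $2$-categories and operads are $(\infty,1)$-categories, $(\infty,2)$-categories and $\infty$-operads. We write $\cS$ for spaces and $\pr$ for presentable categories, and we enlarge the universe when necessary. The $2$-category $\D^\op$ has its $1$-morphisms reversed. Slices are formed in the underlying category. An unqualified ``monoidal functor'' is strong. A $2$-category has \emph{local geometric realizations} if its morphism categories have $\Delta^\op$-indexed colimits and composition preserves them in each variable.

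\section{Categorical background}\label{sec:background}

\subsection{Operads}
An \emph{$\cO$-monoidal $2$-category} will mean an $\cO$-monoid in the cartesian monoidal category $2\cat_*$ of pointed $2$-categories. The base points are written $\one$. If $\cO$ is unital, for instance $\cO=E_k$, every $\cO$-monoid in $2\cat$ is pointed by its unit. If $\cO$ has several colors, hypotheses are imposed at each color.

\begin{remark}\label{rem:products}
A functor $2\cat_*\to\cat$ which preserves finite products takes $\cO$-monoidal $2$-categories to $\cO$-monoidal categories. A natural transformation between two such functors yields a strong $\cO$-monoidal functor. This is how $\alg(\Omega\D)$, $\D^R_{/\one}$ and $\D^L_{\one/}$ acquire their monoidal structures. If $\cO=E_k$, then Dunn additivity \cite[Theorem 5.1.2.2]{HA} makes $\Omega\D$ an $E_{k+1}$-monoidal category, with $\alg_{E_k}(\alg(\Omega\D))\simeq\alg_{E_{k+1}}(\Omega\D)$.
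\end{remark}

We recall operadic modules \cite[Section 3.3.3]{HA} for $\cO=E_k$, $1\le k<\infty$. Put $\cJ=\cO^\otimes_{\langle1\rangle/}$. An object of $\cJ$ is an object of $\cO^\otimes$ with at most one marked entry. Let $B$ be an $\cO$-algebra in an $\cO$-monoidal category $\cX$. A $B$-module $X$ is a section of $\cX^\otimes$ over $\cJ$ which preserves inert morphisms and is identified with $B$ on the unmarked objects. Its value on a marked object is $(B,\dots,X,\dots,B)$. Modules form an operad $\Mod_B^\cO(\cX)$ over $\cO$. This construction is functorial for lax monoidal functors and commutes with products.

\begin{proposition}[Lurie]\label{prop:lurie}
Suppose that $\cX$ is presentably $\cO$-monoidal, and let $u:\Mod_B^\cO(\cX)\to\cX$ be the forgetful functor.
\begin{enumerate}
\item $\Mod_B^\cO(\cX)$ is presentably $\cO$-monoidal with unit $B$. The functor $u$ is lax monoidal and conservative, and preserves limits and colimits. The canonical map $um\otimes_B um'\to u(m\otimes m')$ is an equivalence.
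\item $\alg_\cO(\Mod_B^\cO(\cX))\simeq\alg_\cO(\cX)_{B/}$.
\item If $B=\one$, then $u$ is an equivalence. In general, $u$ induces an equivalence
\[
\Mod^\cO_{\one}(\Mod_B^\cO(\cX))\to\Mod_B^\cO(\cX).
\]
\end{enumerate}
\end{proposition}

For (1), see \cite[Sections 3.4.3 and 3.4.4, Proposition 4.4.3.12, Theorem 5.1.3.2]{HA}. For (2) and (3), see \cite[3.4.1.7, 3.4.1.9, 3.4.2.1]{HA}. It follows from (1) that a monoidal functor which preserves geometric realizations induces a monoidal functor on modules.

\subsection{Enriched categories and adjunctions}
Let $\cU$ be presentably symmetric monoidal, and put $\pr^\cU=\Mod_\cU(\pr)$. Objects of $\pr^\cU$ are $\cU$-enriched and have all weighted limits and colimits. The enriched presheaf category $\psh^\cU$ is the free cocompletion. It is a symmetric monoidal functor, so the Yoneda embedding of an $\cO$-monoidal $\cU$-category is $\cO$-monoidal. A fully faithful functor induces a fully faithful functor on presheaves. We refer to \cite{GH,Hinich,RZ}.

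We use three standard facts about adjunctions.
\begin{enumerate}
\item[(A1)] An adjunction $l\dashv r$ extends to a $2$-functor from the walking adjunction $\Adj$ \cite{RV}. This is an ordinary $2$-category, in which the endomorphisms of the source of $l$ form the augmented simplex category. In particular there is a \emph{bar resolution} $(lr)^{\bullet+1}\to\id$, which splits after composition with $r$ on the left or $l$ on the right.
\item[(A2)] A limit of left adjoint functors along right adjointable squares is a left adjoint, and its right adjoint is computed termwise \cite[Corollary 4.7.4.18]{HA}.
\item[(A3)] A morphism $f$ of $\D$ is a left adjoint if every $\D(x,f)$ has a right adjoint and the squares given by precomposition are right adjointable. This is the Yoneda lemma in the homotopy $2$-category.
\end{enumerate}

\subsection{Monads}
Let $r:x\to d$ have a left adjoint $l$. Then $rl$ is an endomorphism object of $r$ for the action of $\Omega_d\D=\D(d,d)$ on $\D(x,d)$. Thus $rl$ is a monad acting on $r$, and for each monad $T$ the space of $T$-module structures on $r$ is $\Map_{\alg}(T,rl)$ \cite[Section 4.7.1]{HA}, \cite[Proposition 7.2.4]{Stefanich}.

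\begin{definition}
The right adjoint $r$ is \emph{monadic} if $\D(w,r)$ is a monadic functor for every $w$. The left adjoint $l$ is \emph{Kleisli} if it is monadic in $\D^\op$.
\end{definition}

An Eilenberg-Moore object of $T$ is a $T$-module $r:x\to d$ which induces equivalences $\D(w,x)\simeq\Lmod_T(\D(w,d))$ for all $w$. Equivalently, it is a monadic morphism with monad $T$. Eilenberg-Moore objects are weighted limits, and Kleisli objects are weighted colimits. Hence both exist in a presentable $\cat$-module, and the Yoneda embedding preserves monadic morphisms. See \cite{Heine} and \cite[Section 7.3]{Stefanich}.

\section{Condensation and operadic modules}\label{sec:condensation}
In this section $1\le k<\infty$, $\cO=E_k$ and $\cP=E_{k+1}$. Passing to $\cO$-algebras in Theorem \ref{main} gives the following.

\begin{corollary}\label{cor:algebras}
Let $\D$ be as in Theorem \ref{mainloc}. Then $A\mapsto\EM(A)$ identifies $\alg_\cP(\Omega\D)$ with the full subcategory of $\alg_\cO(\D)$ on the algebras whose unit morphism is Kleisli. This is natural for $\cO$-monoidal $2$-functors which preserve local geometric realizations.
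\end{corollary}
\begin{proof}
The functor $\End_R$ restricts to an $\cO$-monoidal equivalence from the Kleisli morphisms to $\alg(\Omega\D)$, and $\alg_\cO(\D_{\one/})\simeq\alg_\cO(\D)$. Naturality follows from Propositions \ref{prop:natural} and \ref{prop:absolute}.
\end{proof}

\subsection{Centers}

\begin{construction}\label{con:center}
Let $\cat\to\cU$ be a map of presentably symmetric monoidal categories. Let $\fE\in\alg_\cO(\pr^\cU)$ and $B\in\alg_\cO(\fE)$. The pair $(\cU,\one)$ acts on $(\fE,B)$ through $\cO$-monoidal functors which preserve geometric realizations. Apply $\Mod^\cO$. By Proposition \ref{prop:lurie}, $\cU\simeq\Mod^\cO_\one(\cU)$ acts on $\fN=\Mod_B^\cO(\fE)$, making it an object of $\alg_\cO(\pr^\cU)$, and the forgetful functor is $\cU$-linear. In particular $\fN$ is an $\cO$-monoidal $2$-category, and
\[
\FZ(\fE,B):=\Omega\fN=\fN(B,B)
\]
is $\cP$-monoidal.
\end{construction}

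\begin{lemma}\label{lem:hom}
For $X,Y\in\fN$ there is a natural equivalence
\[
\fN(X,Y)\simeq\lim_{\alpha\in\Tw(\cJ)}H_\alpha(X,Y).
\]
Here $H_\alpha=*$ if the target of $\alpha$ is unmarked. Otherwise $H_\alpha(X,Y)=\fE(X_\alpha,Y)$, where $X_\alpha$ is a tensor product of $X$ with copies of $B$. The transition functors between the nontrivial terms are composites of precomposition functors and functors $\varphi\mapsto a_Y\circ(\id\otimes\varphi\otimes\id)$, where $a_Y:B^{\otimes i}\otimes Y\otimes B^{\otimes j}\to Y$ is an action map.

The $\alpha$-component of a module map is its underlying morphism composed with the action $X_\alpha\to X$. In particular, $\fN(X,Y)\to\fE(X,Y)$ is conservative.
\end{lemma}
\begin{proof}
Let $s,t,t_*$ be the sections corresponding to $X$, $Y$ and the terminal module. By the end formula \cite[Proposition 5.1]{GHN}, the space of maps of sections $s\to t$ is the limit, over $(\alpha:b\to b')\in\Tw(\cJ)$, of the spaces
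\[
\prod_{i\in b'}\Map\big((\alpha_!s(b))_i,\;t(b')_i\big).
\]
The space of module maps $X\to Y$ is the fiber of $\Map(s,t)\to\Map(s,t_*)$ over the unique module map. Taking this fiber termwise leaves only the factor at the marked entry, which is $\Map(X_\alpha,Y)$.

Now replace $X$ by $I\otimes X$, for a category $I$. This replaces $X_\alpha$ by $I\otimes X_\alpha$, so the Yoneda lemma in $I$ gives the formula. The transition functors are induced by $s$ and $t$, and so have the stated form.

Finally, let $b'$ be marked. The inert projection of $b'$ to its marked entry identifies the $\id_{b'}$-component of a module map with its underlying morphism. The $\alpha$-component is obtained from the $\id_{b'}$-component by precomposition.
\end{proof}

For an arbitrary $\cO$-monoidal $2$-category $\D$ and $B\in\alg_\cO(\D)$, let $\D_B$ be the full sub-$2$-category on the tensor powers of $B$. We define
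\[
\Omega\Mod_B^\cO(\D)=\FZ(\D,B):=\FZ(\psh^{\cat}(\D_B),B).
\]
This is functorial for all $\cO$-monoidal $2$-functors. Lemma \ref{lem:hom} computes it from the categories $\D(B^{\otimes n},B)$, and so has three consequences. The definition agrees with Construction \ref{con:center} when $\D$ is presentable, through the canonical functor $\psh^{\cat}(\D_B)\to\D$. The functor $\FZ$ preserves finite products. Lastly:

\begin{corollary}\label{cor:ff}
Let $G:\D\to\D'$ be an $\cO$-monoidal $2$-functor which is fully faithful on morphism categories. Then $\FZ(\D,B)\to\FZ(\D',GB)$ is fully faithful. Its image consists of the module maps whose underlying morphism comes from $\D(B,B)$.
\end{corollary}

\subsection{Algebras in the center}
Let $\cV$ be the symmetric monoidal category of large categories with small colimits \cite[Section 4.8.1]{HA}. It is presentable in a larger universe. Fix $\cW\in\alg_\cP(\pr)$ and $A\in\alg_\cP(\cW)$, and put
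\[
\D_\cW=\Rmod_\cW(\cV),\qquad B=\EM(A)=\Lmod_A(\cW)\in\alg_\cO(\D_\cW).
\]
Write $F\dashv U$ for the adjunction of $B$. We will compare two objects of $\alg_\cP(\cV)$:
\[
\FZ(\cW,A):=\FZ(\D_\cW,B),\qquad \cM(\cW,A):=\Mod_A^\cP(\cW).
\]
In this subsection and the next, ``natural'' refers to $\cP$-monoidal colimit-preserving functors of pairs $(\cW,A)$.

\begin{proposition}\label{prop:algcenter}
There is a natural equivalence $\alg_\cP(\FZ(\cW,A))\simeq\alg_\cP(\cW)_{A/}$, given on underlying objects by $R\mapsto URF$.
\end{proposition}
\begin{proof}
Apply Corollary \ref{cor:algebras} to $\fN=\Mod_B^\cO(\D_\cW)$ and to $\D_\cW$, and use Proposition \ref{prop:lurie}(2). Both sides become full subcategories of $\alg_\cO(\D_\cW)_{B/}$. The left side consists of the maps $f:B\to B'$ which are Kleisli in $\fN$. The right side consists of those for which $fF$ is Kleisli in $\D_\cW$. We show that these conditions agree. The formula then follows, since the monad of $fF$ is $URF$ when the monad of $f$ is $R$.

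If $f$ is Kleisli in $\fN$, then it is Kleisli in $\D_\cW$ by Proposition \ref{prop:absolute}. The right adjoint of $fF$ is then a composite of two representably conservative morphisms. So $fF$ is Kleisli, by the same proposition.

Conversely, suppose that $fF$ is Kleisli, with right adjoint $U'$. Then $B'$ is a category of modules in $\cW$, so the functor $f$ has a lax $\cW$-linear right adjoint $g$, and $Ug\simeq U'$. The functors $U$ and $U'$ are conservative, $\cW$-linear and colimit-preserving. Hence $g$ has these properties too, and $f\dashv g$ in $\D_\cW$.

To lift this adjunction to $\fN$, consider the square $a_{B'}(\id\otimes f\otimes\id)\simeq f a_B$ for any action map as in Lemma \ref{lem:hom}. We claim that its mate
\begin{equation}\label{eq:projection}
a_B\circ(\id\otimes g\otimes\id)\longrightarrow g\circ a_{B'}
\end{equation}
is invertible. Let $\iota_Y=F^{\otimes i}\otimes\id_Y\otimes F^{\otimes j}$. This is $2$-natural in $Y\in\D_\cW$, so its naturality square at $f$ is right adjointable. Since $F$ is the unit of $B$, we have $a_Y\iota_Y\simeq\id_Y$, naturally in the module $Y$. By the pasting law for mates, \eqref{eq:projection} becomes invertible after precomposition with $\iota_{B'}$. But $\iota_{B'}$ is Kleisli by Proposition \ref{prop:absolute}, so precomposition with it is conservative. This proves the claim.

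For $X\in\fN$, the functors $H_\alpha(X,f)$ have right adjoints given by composition with $g$. By \eqref{eq:projection}, all transition squares in Lemma \ref{lem:hom} are right adjointable. By (A2), $\fN(X,f)$ has a right adjoint, given on underlying morphisms by composition with $g$. Since the forgetful functors are conservative, these right adjoints are conservative and commute with precomposition in $X$. By (A3) and Proposition \ref{prop:absolute}, $f$ is Kleisli in $\fN$.
\end{proof}

\subsection{Local modules}\label{sec:proof}
We now pass from algebras to objects, using the familiar description of modules as split square-zero extensions (compare \cite[Section 2]{Francis}).

Let $\cS[\eps]=\cS\times\cS$ be the symmetric monoidal localization of $\mathbb N$-graded spaces which discards degrees $\ge2$. Let $\eps$ be the point in degree $1$, so that $\eps\otimes\eps$ is initial. For $\cX\in\alg_\cP(\cV)$, put $\cX[\eps]=\cS[\eps]\otimes\cX$. Its underlying category is $\cX\times\cX$, with objects $x_0\sqcup\eps x_1$. Inclusion of and projection to degree $0$ are $\cP$-monoidal functors $L:\cX\to\cX[\eps]$ and $\cX[\eps]\to\cX$.

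\begin{lemma}\label{lem:square}
The functor $R\mapsto R_1$ is an equivalence from the fiber of $\alg_\cP(\cX[\eps])\to\alg_\cP(\cX)$ over $\one$ to $\cX$.
\end{lemma}
\begin{proof}
The fiber is a full subcategory, because $\one$ is the initial algebra. The spaces $\cP(0)$ and $\cP(1)$ are contractible, and products of two or more copies of $\eps x$ are initial. So the free $\cP$-algebra on $\eps x$ is $\one\sqcup\eps x$ \cite[Section 3.1.3]{HA}, and it lies in the fiber. This gives a left adjoint to $R\mapsto R_1$ with invertible unit. Since $R\mapsto R_1$ is conservative on the fiber, it is an equivalence.
\end{proof}

\begin{lemma}\label{lem:basechange}
There are natural $\cP$-monoidal equivalences
\[
\FZ(\cW,A)[\eps]\simeq\FZ(\cW[\eps],LA),\qquad \cM(\cW,A)[\eps]\simeq\cM(\cW[\eps],LA),
\]
compatible with the projections to degree $0$ and with underlying objects.
\end{lemma}
\begin{proof}
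Both $\FZ$ and $\cM$ take $(\cS[\eps],\one)$ to $\cS[\eps]$, by Proposition \ref{prop:lurie}(3). The external products $\D_{\cS[\eps]}\times\D_\cW\to\D_{\cW[\eps]}$ and $\cS[\eps]\times\cW\to\cW[\eps]$ therefore induce $\cP$-monoidal functors
\[
\cS[\eps]\times\FZ(\cW,A)\to\FZ(\cW[\eps],LA),\qquad \cS[\eps]\times\cM(\cW,A)\to\cM(\cW[\eps],LA).
\]
These preserve colimits in each variable, as one sees on underlying objects. So they induce the comparison functors. The construction is natural in $(\cW,A)$ and in the map $\cS[\eps]\to\cS$.

For $\FZ$, Lemma \ref{lem:hom} writes the comparison functor as a limit of the equivalences
\[
\D_\cW(B_\alpha,B)[\eps]\simeq\D_\cW(B_\alpha,B[\eps])\simeq\D_{\cW[\eps]}(B_\alpha[\eps],B[\eps]).
\]
Here we use that $\cX\mapsto\cX\times\cX$ commutes with limits.

For $\cM$, the comparison functor is $(x_0,x_1)\mapsto Lx_0\sqcup\eps Lx_1$. For $i=0,1$, the functor $\eps^iL$ on modules is induced by a map of coCartesian fibrations over $\cP^\otimes_{\langle1\rangle/}$. This map is $L$ on unmarked entries and $\eps^iL$ on the marked entry. It has fiberwise right adjoints, given by the degree $0$ and degree $i$ parts, and these form a relative right adjoint \cite[Proposition 7.3.2.6]{HA}. Passing to sections, we see that $m\mapsto m_i$ lifts to a right adjoint of $\eps^iL$ on modules. Thus $m\mapsto(m_0,m_1)$ is right adjoint to the comparison functor. The unit and counit are invertible on underlying objects, and hence invertible.
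\end{proof}

\begin{proposition}\label{prop:underlying}
There is a natural equivalence of categories $\Phi:\FZ(\cW,A)\to\cM(\cW,A)$ with $u\Phi(\varphi)\simeq U\varphi F$.
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:square} and \ref{lem:basechange} and Proposition \ref{prop:algcenter}, $\FZ(\cW,A)$ is the fiber over $\id_A$ of
\[
\alg_\cP(\cW[\eps])_{LA/}\to\alg_\cP(\cW)_{A/}.
\]
The same holds for $\cM(\cW,A)$, with Proposition \ref{prop:lurie}(2) in place of Proposition \ref{prop:algcenter}. The algebra corresponding to $\varphi$ has underlying object $U(\id\sqcup\eps\varphi)F\simeq A\sqcup\eps\,U\varphi F$. The algebra corresponding to $m$ has underlying object $A\sqcup\eps\,um$.
\end{proof}

This argument does not show that $\Phi$ is monoidal. We obtain a monoidal equivalence by applying $\Phi$ to a comma category.

\begin{proposition}\label{prop:monoidal}
There is a $\cP$-monoidal equivalence $\FZ(\cW,A)\simeq\cM(\cW,A)$, given on underlying objects by $\varphi\mapsto U\varphi F$.
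\end{proposition}
\begin{proof}
Write $\cM=\cM(\cW,A)$, and form the pullback of operads $\Gamma=\fun([1],\cW)\times_\cW\cM$ along the target functor and $u$. Its objects are triples $(w,m,w\to um)$. Tensor products and colimits are computed on $w$ and $m$ separately. So $\Gamma$ is presentably $\cP$-monoidal, and the projections $p:\Gamma\to\cW$ and $q:\Gamma\to\cM$ are monoidal and preserve colimits.

Let $\Gamma^\inv$ be the full suboperad on the triples whose arrow is invertible. Then $q$ identifies $\Gamma^\inv$ with $\cM$, and under this identification $p$ restricts to $u$. Let $\tilde A=(A,\one,\id)$ be the algebra corresponding to the unit of $\cM$. By functoriality we have $\cP$-monoidal functors
\begin{equation}\label{eq:span}
\FZ(\cW,A)\xleftarrow{\ p_*\ }\FZ(\Gamma,\tilde A)\xrightarrow{\ q_*\ }\FZ(\cM,\one)\simeq\cM .
\end{equation}
Let $\FZ^\inv\subset\FZ(\Gamma,\tilde A)$ be the full subcategory on those $\varphi$ with $U\varphi F\in\Gamma^\inv$, where now $F\dashv U$ is the adjunction of $\EM(\tilde A)$.

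We claim that $p_*$ and $q_*$ restrict to equivalences on $\FZ^\inv$. Proposition \ref{prop:underlying} identifies $\FZ^\inv$ with $\Mod_{\tilde A}^\cP(\Gamma^\inv)\simeq\Mod_\one^\cP(\cM)$. By naturality, it identifies $q_*$ with the identity of this category, and $p_*$ with the functor $\Mod_\one^\cP(\cM)\to\Mod_A^\cP(\cW)$ induced by $u$. The latter is an equivalence by Proposition \ref{prop:lurie}(3).

It remains to show that $\FZ^\inv$ is a $\cP$-monoidal subcategory. It contains the unit. Since $\cP(2)$ is connected, it suffices to prove closure under composition. By the Eilenberg-Watts theorem \cite[Section 4.8.4]{HA},
\[
U\varphi\psi F\simeq(U\varphi F)\otimes_{\tilde A}(U\psi F).
\]
For $\varphi,\psi\in\FZ^\inv$, the two factors are $\tilde A$-bimodules in $\Gamma^\inv$. These are the same as bimodules over the unit of $\cM$, that is, objects $m,m'\in\cM$. The arrow of their relative tensor product in $\Gamma$ is the canonical map $um\otimes_Aum'\to u(m\otimes m')$. It is invertible by Proposition \ref{prop:lurie}(1).

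Restricting \eqref{eq:span} to $\FZ^\inv$ therefore gives the equivalence. If $U\varphi F=(w,m,w\simeq um)$, then $p_*\varphi$ has underlying object $w$ and $q_*\varphi=m$. This gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainloc}]
Put $\cC=\Omega\D$ and $B=\EM(A)$. By Theorem \ref{main}(3), the condensates span a full monoidal sub-$2$-category $\D_c\subset\D$, and each has a dual on both sides. If $x'$ is a suitable dual of $x$, then the composite
\[
\D(y,z)\xrightarrow{\ x\otimes-\ }\D(x\otimes y,x\otimes z)\simeq\D(x'\otimes x\otimes y,z)
\]
is precomposition with $\ev\otimes\id_y$. So $x\otimes-$ preserves local geometric realizations, and the same holds for $-\otimes x$. Thus $\D_c$ is an $\cO$-monoidal category enriched in categories with geometric realizations.

Change the enrichment along the symmetric monoidal functor to $\cV$ which adjoins all small colimits while preserving geometric realizations \cite[Section 4.8.1]{HA}. Let $\fE$ be the category of $\cV$-presheaves on the result. The $\cO$-monoidal $2$-functor $\D_c\to\fE$ is fully faithful on morphism categories and preserves local geometric realizations. The category $\cW=\Omega\fE$ is the presentably $\cP$-monoidal cocompletion of $\cC$.

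The inclusion of the unit object induces a fully faithful, $\cO$-monoidal, $\cV$-linear functor $\D_\cW\to\fE$. By Corollary \ref{cor:algebras}, both $\D_c\to\fE$ and $\D_\cW\to\fE$ carry $\EM(A)$ to $\EM(A)$, as an $\cO$-algebra. Corollary \ref{cor:ff} and Proposition \ref{prop:monoidal} now give $\cP$-monoidal functors
\[
\FZ(\D,B)\hookrightarrow\FZ(\fE,B)\simeq\FZ(\cW,A)\simeq\Mod_A^\cP(\cW),
\]
of which the first is fully faithful. Its image consists of those $\varphi$ whose underlying morphism lies in $\D(B,B)\subset\fE(B,B)$.

This condition is equivalent to $U\varphi F\in\cC$. One implication is clear. For the other, Proposition \ref{prop:absolute} writes $\varphi$ as the geometric realization of
\[
(FU)^{\bullet+1}\varphi(FU)^{\bullet+1}\simeq FA^\bullet(U\varphi F)A^\bullet U,
\]
and $\D(B,B)$ is closed under geometric realizations in $\fE(B,B)$. Hence $\FZ(\D,B)$ is equivalent to the full suboperad of $\Mod_A^\cP(\cW)$ on the modules whose underlying object lies in $\cC$. This suboperad is $\Mod_A^\cP(\cC)$.
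\end{proof}

\section{Construction of the monoidal Eilenberg-Moore functors}\label{sec:construction}
Eilenberg-Moore objects are not preserved by all $2$-functors, but the monad of an adjunction is. We therefore construct $\End_L$ and $\End_R$ first, and obtain the Eilenberg-Moore functors as their adjoints.

\subsection{Endomorphism monads}

\begin{construction}\label{con:act}
Let $(\D,d)$ be a pointed $2$-category, presented as a complete Segal object $\D_\bullet:\Delta^\op\to\cat$ with $\D_0$ a space. Put $\cC=\Omega_d\D$. Let $\Str_n$ be the fiber of $\D_{n+1}$ over $d$ at the last vertex. This is the category of strings $x_0\to\dots\to x_n\to d$, and the simplicial space $\Str_\bullet^\simeq$ is the nerve of $\D_{/d}$.

The strings $x_0\to\dots\to x_n\to d\to\dots\to d$, indexed by the ordinal sums $[n]\star[m]$, make $\Str_\bullet$ a simplicial left $\cC$-module. As modules, $\Str_n\simeq\D_n\times_{\D_0}\Str_0$, where $\cC$ acts trivially on $\D_n$ and $\D_0$. Hence, for $T\in\alg(\cC)$,
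\[
\Lmod_T(\Str_n)^\simeq\simeq\Str_n^\simeq\times_{\Str_0^\simeq}\Lmod_T(\Str_0)^\simeq .
\]
So $\Lmod_T(\Str_\bullet)^\simeq$ is the nerve of a right fibration $\Act_T\to\D_{/d}$. Its fiber $\Act(T,r)$ over $r$ is the space of $T$-module structures on $r$.

Restriction of scalars makes $\Act_T$ contravariant in $T$ \cite[Corollary 4.2.3.2]{HA}. Let $\Act\to\alg(\cC)^\op$ be the associated coCartesian fibration. Its objects are triples $(T,r,\xi)$ with $\xi\in\Act(T,r)$. A morphism to $(T',r',\xi')$ consists of $h:T'\to T$, a map $g:r\to r'$ over $d$, and an equivalence $h^*\xi\simeq g^*\xi'$.

Only unstraightening over $1$-categories has been used, and it is natural in the base \cite[Appendix A]{GHN}. Thus $\Act$ and its two projections are functorial in $(\D,d)$.
\end{construction}

\begin{proposition}\label{prop:natural}
The functors $\End_L:\D^R_{/d}\to\alg(\Omega_d\D)^\op$ and $\End_R:\D^L_{d/}\to\alg(\Omega_d\D)$ are natural in $(\D,d)\in2\cat_*$. If $l\dashv r$, then $\End_R(l)\simeq\End_L(r)$ as monads.
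\end{proposition}
\begin{proof}
Call $(T,r,\xi)$ \emph{universal} if $r$ has a left adjoint $l$ and the composite $T\to Trl\to rl$ is invertible. Every $2$-functor preserves this condition. So the full subcategory $\Act^{\mathrm{un}}$ of universal triples is a subfunctor of $\Act$.

If $(T,r,\xi)$ is universal, then $h\mapsto h^*\xi$ is an equivalence $\Map(T',T)\simeq\Act(T',r)$. By the description of morphisms in $\Act$, the projection $\Act^{\mathrm{un}}\to\D^R_{/d}$ is fully faithful. It is essentially surjective because $rl$ acts on $r$. We define $\End_L$ by the natural zigzag
\[
\D^R_{/d}\xleftarrow{\ \simeq\ }\Act^{\mathrm{un}}\longrightarrow\alg(\Omega_d\D)^\op .
\]
The same construction in $\D^\op$ gives $\End_R$.

By naturality and (A1), it suffices to prove the last assertion in $\Adj$. There $rl$ is the terminal object of the augmented simplex category, and so has a unique algebra structure.
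\end{proof}

\begin{remark}\label{rem:mates}
Let $g:r\to r'$ be a morphism of $\D^R_{/d}$, and let $\beta:l'\to gl$ be the mate of $r\simeq r'g$. By the construction above, $\End_L(g)$ has underlying $2$-morphism $r'\beta$. If $\beta$ is invertible, then it makes $g$ a morphism of $\D^L_{d/}$. In that case $\End_R(g)$ is invertible, since the mate of $\beta$ is the given equivalence $r\simeq r'g$. This applies in particular when $r'$ is monadic and $\End_L(g)$ is invertible.
\end{remark}

\subsection{The right Eilenberg-Moore functor}

\begin{theorem}\label{thm:right}
Let $\D$ be any $\cO$-monoidal $2$-category. Then $\End_L$ and $\End_R$ are strong $\cO$-monoidal. Moreover, $\End_L$ restricts to an equivalence of operads over $\cO$ between
\begin{itemize}
\item the full suboperad of $\D^R_{/\one}$ on the monadic morphisms, and
\item the full suboperad of $\alg(\Omega\D)^\op$ on the monads which have Eilenberg-Moore objects.
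\end{itemize}
If all monads on $\one$ have Eilenberg-Moore objects, the inverse defines a lax $\cO$-monoidal right adjoint $\EM_R$ of $\End_L$, which is fully faithful as a map of operads. It is strong if and only if the operations of $\cO$ preserve monadic morphisms to $\one$.
\end{theorem}
\begin{proof}
The sources and targets in Proposition \ref{prop:natural} preserve finite products as functors of $(\D,d)$. So the first assertion follows from Remark \ref{rem:products}.

Let $U_T$ be monadic and $r\in\D^R_{/\one}$. The universal properties of $U_T$ and of $\End_L(r)$ give
\begin{equation}\label{eq:adjunction}
\Map_{/\one}(r,U_T)\simeq\Act(T,r)\simeq\Map_{\alg}(T,\End_L(r)).
\end{equation}
By construction, this equivalence is the map induced by $\End_L$. Take $r$ to be the value of an operation of $\cO$ on $r_1,\dots,r_n$. Since $\End_L$ is strong monoidal, we find that it induces equivalences on all spaces of multimorphisms with target $U_T$. This proves the equivalence of operads, and \eqref{eq:adjunction} is the required adjunction. Finally, the inclusion of a full suboperad is strong monoidal exactly when that suboperad is closed under the operations.
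\end{proof}

\begin{example}\label{ex:lax}
Let $\cC$ be the category of finite-dimensional complex vector spaces, and let $\D=\Mod_\cC(\cat)$ with the relative tensor product. Then $\Omega\D=\cC$ and $\EM(A)=\Lmod_A(\cC)$. The bar construction shows that every object of $\EM(A)\otimes_\cC\EM(A)$ is the image of a pair $(M,N)$. The lax structure map sends this object to $M\otimes N$.

For $A=\mathbb C\times\mathbb C$, an $A\otimes A$-module has a $2\times2$ matrix of dimensions. For $M\otimes N$ this matrix has rank at most one. The diagonal module $A$ gives the identity matrix, so it is not in the image. Hence $\EM_R$ is not strong.
\end{example}

\subsection{The left Eilenberg-Moore functor}
The next result is known \cite[Proposition A.30]{Zetto}. We include a short proof.

\begin{proposition}\label{prop:absolute}
Suppose that $\D$ has local geometric realizations, and let $l:d\rightleftarrows x:r$ be an adjunction. The following are equivalent:
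\begin{enumerate}
\item $r$ is monadic;
\item $\D(w,r)$ is conservative for every $w$;
\item the bar resolution $(lr)^{\bullet+1}\to\id_x$ is a colimit diagram;
\item $l$ is Kleisli.
\end{enumerate}
These conditions are preserved by every $2$-functor which preserves local geometric realizations.
\end{proposition}
\begin{proof}
The functor $\D(w,r)$ preserves geometric realizations. So (1) and (2) are equivalent by the Barr-Beck theorem \cite[Theorem 4.7.3.5]{HA}. The bar resolution splits after composition with $r$, so (2) implies (3). If (3) holds, every $m:w\to x$ is naturally the colimit of the objects $(lr)^n l(rm)$, which gives (2). Condition (3) is unchanged on passing to $\D^\op$, so it is also equivalent to (4). It is visibly preserved by the $2$-functors in question.
\end{proof}

\begin{theorem}\label{thm:left}
Let $\D$ be an $\cO$-monoidal $2$-category. Suppose that every monad $T$ on $\one$ has an Eilenberg-Moore object and that $F_T$ is Kleisli.
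\begin{enumerate}
\item $\End_R$ has a fully faithful left adjoint $\EM_L:T\mapsto F_T$, whose image consists of the Kleisli morphisms.
\item If $\EM_R$ is strong $\cO$-monoidal, then so is $\EM_L$.
\item Both are strong if $\D$ has local geometric realizations which are preserved by the operations of $\cO$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:natural}, $\End_R(F_T)\simeq T$. So (1) is Theorem \ref{thm:right} for $\D^\op$.

It follows that the Kleisli morphisms from $\one$ are exactly the left adjoints of the monadic morphisms to $\one$. The operations of $\cO$ are $2$-functors, so they preserve adjunctions. If they preserve monadic morphisms, they therefore preserve Kleisli morphisms. Then $\End_R$ restricts to a monoidal equivalence on a monoidal subcategory, and $\EM_L$ is its inverse. This proves (2).

For (3), note that $\Delta^\op$ is sifted. So an operation $\prod_i\D_{o_i}\to\D_o$ which preserves local geometric realizations in each variable preserves them jointly. A tuple of monadic morphisms is monadic in the product. Now apply Proposition \ref{prop:absolute}.
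\end{proof}

\begin{remark}
If $\D$ has local geometric realizations, then $\EM_L$ acts on morphisms by extension of scalars, as in \cite{Stockall}. Indeed, if $f$ is the image of $T\to T'$, then $fF_T\simeq F_{T'}$, and the bar resolution gives $U_{T'}f\simeq|T'T^\bullet U_T|=T'\otimes_TU_T$.
\end{remark}

\begin{example}\label{ex:general}
Let $\cO$ have two colors and a single non-identity operation, which is unary and goes from the first color to the second. An $\cO$-monoidal $2$-category is then a pointed $2$-functor. Consider the $2$-functor from cospans of vector spaces to linear relations, ordered by inclusion, which sends $V\xrightarrow{a}M\xleftarrow{b}W$ to $\{(v,w):av=bw\}$. Point both sides by $0$.

Both $2$-categories have local geometric realizations and Eilenberg-Moore objects at $0$. In cospans, every vector space $T$ is a monad on $0$, with $\EM(T)=T$. In relations, the only monad on $0$ is the identity. So the $2$-functor does not preserve $\EM(T)$ for $T\neq0$, and $\EM_R$ is not strong.
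\end{example}

\subsection{Dualizability of condensates}
For $\cO=E_k$, the failure seen in Example \ref{ex:general} cannot occur. We first need a criterion for a composite of monadic morphisms to be monadic.

\begin{lemma}\label{lem:composite}
Let $x''\xrightarrow{p}x'\xrightarrow{q}x$ be monadic morphisms in a $2$-category, and let $S$ be the monad of $p$. If $qS\simeq S_0q$ for some endomorphism $S_0$ of $x$, then $qp$ is monadic. The dual statement holds for Kleisli morphisms.
\end{lemma}
\begin{proof}
By applying corepresentable functors, we may work in $\cat$. The functor $qp$ is a conservative right adjoint.

Let $\mathcal A\subset\fun(\Delta_+^\op,x')$ be the full subcategory of diagrams whose image under $q$ is split. Since $q$ is monadic, these are colimit diagrams, and restriction is an equivalence from $\mathcal A$ to the category of $q$-split simplicial objects. Both categories are stable under $S$, because $qS\simeq S_0q$. So the equivalence lifts to their categories of $S$-modules.

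Consequently, a $qp$-split simplicial object of $x''=\Lmod_S(x')$ extends to an augmented simplicial object $\bar m$ with $p\bar m\in\mathcal A$. Every $S^np\bar m$ is a colimit diagram. The formula $\Map(m,m')\simeq\mathrm{Tot}\,\Map(S^\bullet pm,pm')$ then shows that $\bar m$ is a colimit diagram. It is preserved by $qp$, so the Barr-Beck theorem applies.
\end{proof}

\begin{theorem}\label{thm:dual}
Let $\D$ be an $E_k$-monoidal $2$-category, $1\le k\le\infty$. Suppose that every monad $T$ on $\one$ has an Eilenberg-Moore object and that $F_T$ is Kleisli. Then every $\EM(T)$ has a left and a right dual, which are again condensates. Both $\EM_L$ and $\EM_R$ are strong $E_k$-monoidal.
\end{theorem}
\begin{proof}
Regard $\D$ as a full monoidal sub-$2$-category of $\widehat\D=\psh^{\cat}(\D)$. Monadic morphisms of $\D$ remain monadic in $\widehat\D$, although Kleisli morphisms need not remain Kleisli. Since $\Omega\widehat\D=\Omega\D$, the source of every monadic morphism to $\one$ in $\widehat\D$ lies in $\D$.

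Let $[-,-]$ be the internal hom, so that $\widehat\D(X\otimes Y,Z)\simeq\widehat\D(X,[Y,Z])$. This equivalence, and its mirror image, show three things. Tensoring on either side preserves Kleisli morphisms. The functor $[Y,-]$ preserves monadic morphisms. The functor $[-,Z]$ takes Kleisli morphisms to monadic ones.

Call a morphism of $\widehat\D$ \emph{local} if it induces an equivalence on $\widehat\D(-,y)$ for every $y\in\D$. We will use the following observation.
\begin{enumerate}
\item[$(*)$] Let $\one\to X$ be Kleisli in $\widehat\D$, and let $\one\to x$ be Kleisli in $\D$. A morphism $j:X\to x$ under $\one$ is local if $\End_R(j)$ is invertible.
\end{enumerate}
Indeed, $j^*$ is then restriction of scalars along $\End_R(j)$, between categories of right modules in $\D(\one,y)$.

Fix $T$ and write $E=\EM(T)$. Let $f:\one\to K$ be the Kleisli object of $T$ in $\widehat\D$, and let $j:K\to E$ be the morphism under $\one$ corresponding to $\id_T$. It is local by $(*)$. Put $E'=[K,\one]$, with evaluation $\ev_0:E'\otimes K\to\one$. The morphism $[f,\one]:E'\to\one$ is monadic, so $E'=\EM(T')$ for some monad $T'$. Define $f':\one\to K'$ and the local morphism $j':K'\to E'$ in the same way. We will show that $E'$ is dual to $E$.

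\smallskip\noindent\emph{Step 1: evaluation.}
The morphism $f'\otimes f$ is the composite of the Kleisli morphisms $f$ and $f'\otimes\id_K$. The monad of the second is $T'\otimes\id_K$, and $(T'\otimes\id_K)f\simeq fT'$. By Lemma \ref{lem:composite}, $f'\otimes f$ is Kleisli in $\widehat\D$.

Let $R=\End_L(U_{T'}\otimes U_T)$, and let $\kappa:E'\otimes E\to\EM(R)$ be the morphism over $\one$ corresponding to $\id_R$. By Remark \ref{rem:mates}, $\kappa$ is also a morphism under $\one$, and $\End_R(\kappa)$ is invertible. Since $\End_R$ is monoidal, $\End_R(j'\otimes j)$ is invertible as well. So $\kappa(j'\otimes j)$ is local by $(*)$.

We may therefore extend $\ev_0(j'\otimes\id_K):K'\otimes K\to\one$ over $\EM(R)$. Composing with $\kappa$, we obtain $\ev:E'\otimes E\to\one$ with
\[
\ev(j'\otimes j)\simeq\ev_0(j'\otimes\id_K).
\]
The morphism $\ev(\id\otimes j)$ corresponds to an endomorphism $e$ of $E'=[K,\one]$, and this equation says that $ej'\simeq j'$. As $j'$ is local, $e\simeq\id$. Thus
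\begin{equation}\label{eq:ev}
\ev(\id_{E'}\otimes j)\simeq\ev_0 .
\end{equation}

\smallskip\noindent\emph{Step 2: coevaluation.}
Consider the composite $[K,E]\xrightarrow{[f,E]}E\xrightarrow{U_T}\one$ of two monadic morphisms. The monad of the first is $[T,E]$, and $U_T[T,E]\simeq[T,\one]U_T$. By Lemma \ref{lem:composite}, the composite is monadic. Hence $[K,E]$ lies in $\D$, and the left adjoint $\one\to[K,E]$ is Kleisli in $\D$.

The canonical morphism $X\otimes[Y,\one]\to[Y,X]$ is $2$-natural in $(X,Y)\in\widehat\D\times\widehat\D^\op$, and it is an equivalence at $(\one,\one)$. Apply it to the adjunction between $(\one,\one)$ and $(E,K)$. A $2$-natural transformation has invertible mates, so its component
\[
\theta:E\otimes E'\to[K,E]
\]
is a morphism under $\one$ with $\End_R(\theta)$ invertible, by Remark \ref{rem:mates}. By Theorem \ref{thm:left}(1), there is a morphism $s:[K,E]\to E\otimes E'$ under $\one$ with $\End_R(s)=\End_R(\theta)^{-1}$, and it satisfies $\theta s\simeq\id$.

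Define $\coev:\one\to E\otimes E'$ to be the composite of $s$ with the morphism $\one\to[K,E]$ adjoint to $j$. Since $\theta$ is adjoint to $\id_E\otimes\ev_0$, we have
\begin{equation}\label{eq:coev}
(\id_E\otimes\ev_0)(\coev\otimes\id_K)\simeq j .
\end{equation}

\smallskip\noindent\emph{Step 3: the triangle identities.}
Put
\[
z=(\id_E\otimes\ev)(\coev\otimes\id_E),\qquad z'=(\ev\otimes\id_{E'})(\id_{E'}\otimes\coev).
\]
Equations \eqref{eq:ev} and \eqref{eq:coev} give $zj\simeq j$. As $j$ is local, $z\simeq\id_E$. By interchange,
\[
\ev(z'\otimes\id_E)\simeq\ev(\id_{E'}\otimes z)\simeq\ev .
\]
Precomposing with $\id_{E'}\otimes j$ gives $\ev_0(z'\otimes\id_K)\simeq\ev_0$. By the universal property of $[K,\one]$, we get $z'\simeq\id_{E'}$. So $E'$ is dual to $E$ on one side. The hypotheses are unchanged by reversing the tensor product, which gives a dual on the other side.

\smallskip\noindent\emph{Step 4: monoidality.}
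Let $S$ be another monad on $\one$. The duality gives $\D(w,E\otimes y)\simeq\D(E'\otimes w,y)$, naturally in $y$. Hence $\id_E\otimes U_S$ is monadic. Its monad is $\id_E\otimes S$, and $U_T(\id_E\otimes S)\simeq SU_T$. By Lemma \ref{lem:composite},
\[
U_T\otimes U_S\simeq U_T\circ(\id_E\otimes U_S)
\]
is monadic. The identity of $\one$ is monadic too. Every operation of $E_k$ is homotopic to an iterated product, up to a permutation of its inputs. So all operations preserve monadic morphisms to $\one$, and Theorems \ref{thm:right} and \ref{thm:left} complete the proof.
\end{proof}

\subsection{Application to enriched categories of modules}
Let $\cU$ be presentably $E_{k+2}$-monoidal, with $k\ge1$, and let $\cK$ be a small collection of small categories containing $\Delta^\op$. Write $\cat^\cU(\cK)$ for the $\cU$-enriched categories with $\cK$-indexed conical colimits.

\begin{corollary}\label{cor:modules}
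Let $\cC\in\alg_{E_{k+1}}(\cat^\cU(\cK))$ and $\D=\Rmod_\cC(\cat^\cU(\cK))$. Then $A\mapsto\Lmod_A(\cC)$ defines functors
\[
\alg(\cC)\to\D^L_{\cC/},\qquad \alg(\cC)^\op\to\D^R_{/\cC}
\]
which are fully faithful and strong $E_k$-monoidal. The first has a strong monoidal right adjoint, and the second has a strong monoidal left adjoint. Every $\Lmod_A(\cC)$ is dualizable in $\D$.
\end{corollary}
\begin{proof}
By \cite[Section 4.4]{Stockall}, $\D$ is an $E_k$-monoidal $2$-category with local geometric realizations and Eilenberg-Moore objects, $\Omega\D$ is the underlying category of $\cC$, and $\EM(A)=\Lmod_A(\cC)$. These facts do not depend on the unstraightening hypothesis. Now apply Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{KZZZ}
\bibitem[BFN]{BFN} D. Ben-Zvi, J. Francis and D. Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. 23 (2010).
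\bibitem[B\"oh]{Bohm} G. B\"ohm, \emph{The formal theory of multimonoidal monads}, arXiv:1810.11300.
\bibitem[CF]{ChenFu} L. Chen and Y. Fu, \emph{An extension of the Kazhdan-Lusztig equivalence}, arXiv:2111.14606.
\bibitem[Fra]{Francis} J. Francis, \emph{The tangent complex and Hochschild cohomology of $E_n$-rings}, Compos. Math. 149 (2013).
\bibitem[GH]{GH} D. Gepner and R. Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. 279 (2015).
\bibitem[GHN]{GHN} D. Gepner, R. Haugseng and T. Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. 22 (2017).
\bibitem[GS]{GS} O. Gwilliam and C. Scheimbauer, \emph{Duals and adjoints in higher Morita categories}, arXiv:1804.10924.
\bibitem[Hau]{Haugseng} R. Haugseng, \emph{On lax transformations, adjunctions, and monads in $(\infty,2)$-categories}, High. Struct. 5 (2021).
\bibitem[Hei]{Heine} H. Heine, \emph{A duality between monads and monadic morphisms}, arXiv:1712.00555.
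\bibitem[Hin]{Hinich} V. Hinich, \emph{Colimits in enriched $\infty$-categories and Day convolution}, Theory Appl. Categ. 39 (2023).
\bibitem[Kon]{Kong} L. Kong, \emph{Anyon condensation and tensor categories}, Nuclear Phys. B 886 (2014).
\bibitem[KZZZ]{KZZZ} L. Kong, Z.-H. Zhang, J. Zhao and H. Zheng, \emph{Higher condensation theory}, arXiv:2403.07813.
\bibitem[HA]{HA} J. Lurie, \emph{Higher Algebra}, 2017.
\bibitem[RZ]{RZ} D. Reutter and M. Zetto, \emph{Enriched $\infty$-categories as marked module categories}, arXiv:2501.07697.
\bibitem[RV]{RV} E. Riehl and D. Verity, \emph{Homotopy coherent adjunctions and the formal theory of monads}, Adv. Math. 286 (2016).
\bibitem[Sch]{Schauenburg} P. Schauenburg, \emph{The monoidal center construction and bimodules}, J. Pure Appl. Algebra 158 (2001).
\bibitem[Ste]{Stefanich} G. Stefanich, \emph{Higher quasicoherent sheaves}, PhD thesis, UC Berkeley, 2021.
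\bibitem[Sto]{Stockall} D. Stockall, \emph{Large condensation in enriched $\infty$-categories}, arXiv:2506.23632.
\bibitem[Str]{Street} R. Street, \emph{The formal theory of monads}, J. Pure Appl. Algebra 2 (1972).
\bibitem[Zet]{Zetto} M. Zetto, \emph{Enriched $\infty$-operads as marked algebras}, arXiv:2607.06676.
\end{thebibliography}

\end{document}
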